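\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jac}{\mathfrak{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\title[Takagi's formulas for multiplier ideals]
{A short proof of Takagi's formulas for multiplier ideals on singular varieties}
\author{Claude}
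\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F18, 14B05, 13D02}

\begin{document}

\begin{abstract}
We give short proofs of Takagi's subadditivity and summation formulas
\cite{Ta1} for multiplier ideals on normal $\mathbb{Q}$-Gorenstein varieties
over a field of characteristic zero. Each formula follows from local vanishing
on a single log resolution, applied to one Koszul complex.
\end{abstract}

\maketitle

\section*{Introduction}

Multiplier ideals measure singularities, and most of their applications come
from the vanishing theorems attached to them. Let us recall the construction.
Take a nonzero ideal sheaf $\fa$ on a normal $\mathbb{Q}$-Gorenstein variety $X$
in characteristic zero, and a log resolution $\pi\colon Y\to X$ with
$\fa\cO_Y=\cO_Y(-F)$. For a real number $t\ge 0$ one sets
$$\J(\fa^t)=\pi_*\cO_Y(\lceil K_{Y/X}-tF\rceil)\subseteq\cO_X .$$
A general reference is \cite{La}.

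For smooth $X$, the inclusion $\J(\fa^t\fb^s)\subseteq\J(\fa^t)\J(\fb^s)$ is due
to Demailly, Ein and Lazarsfeld \cite{DEL}, and a companion inclusion for
$\fa+\fb$ is due to Musta\c{t}\u{a} \cite{Mu}. Subadditivity in this form can
fail when $X$ is singular \cite{TW}. Takagi showed that the Jacobian ideal
corrects the failure, and he sharpened the inclusion for sums to an equality.
The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem 0.1]{Ta1}}]\label{main}
Suppose that $k$ is a field of characteristic zero and that $X$ is a normal
$\mathbb{Q}$-Gorenstein $k$-variety with Jacobian ideal sheaf $\Jac(X/k)$. The
following hold for all nonzero ideal sheaves $\fa,\fb\subseteq\cO_X$ and all real
numbers $s,t>0$.
\begin{enumerate}
\item \textup{(Subadditivity formula)}
$$\Jac(X/k)\,\J(\fa^t\fb^s)\subseteq\J(\fa^t)\J(\fb^s).$$
\item \textup{(Summation formula)}
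$$\J((\fa+\fb)^t)=\sum_{\lambda+\mu=t}\J(\fa^\lambda\fb^\mu),$$
where $\lambda,\mu\ge0$. Consequently,
$$\Jac(X/k)\,\J((\fa+\fb)^t)\subseteq
\sum_{\lambda+\mu=t}\J(\fa^\lambda)\J(\fb^\mu).$$
\end{enumerate}
\end{thm}

Takagi's proof goes through characteristic $p$. It uses $\fa^t$-tight closure, a
theorem of Hochster and Huneke on Jacobian ideals and Noether normalizations,
and the Hara--Yoshida comparison of test ideals with multiplier ideals. Smolkin
\cite{Sm} found another route to (1) in characteristic $p$, which needs the same
comparison. Eisenstein \cite{Ei} proved (1) in characteristic zero (see also
\cite[Section 3]{Ta2}). He constructs a factorizing resolution of the diagonal
in $X\times X$, proves a vanishing theorem on it, and obtains an adjunction
inequality by comparing the Jacobian ideals of several morphisms. Jow and Miller
\cite{JM} proved (2) in characteristic zero, by a cellular resolution on a
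subdivision of the simplex of exponents adapted to the jumps of the multiplier
ideals. More recently, Bhatt et al.\ \cite{BMP} observed that (2) follows from
Skoda's theorem, the transformation rule under finite maps, and a perturbation
of the exponent.

Here we fix one log resolution $Y\to X$ of an affine $X$ and never modify it.
For (1), the main point is the following statement, in which no singularities
appear. If $A$ and $B$ are divisors without higher cohomology on a smooth
$n$-dimensional variety $Y$, and $K_Y$ is the divisor of a nonzero form
$dx_1\wedge\dots\wedge dx_n$ with the $x_i$ regular on $Y$, then
$$H^0(Y,A+B-K_Y)\subseteq H^0(Y,A)\cdot H^0(Y,B).$$
We prove it with the Koszul complex of the $n$ functions
$x_i\otimes1-1\otimes x_i$ on $Y\times Y$. These functions need not cut out the
diagonal or form a regular sequence. The argument requires neither, and this is
why no second resolution is needed. Formula (1) then reduces to an inequality of
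divisors. For (2), a three-term Koszul complex on $Y$ replaces a small power
$(\fa+\fb)^\varepsilon$ by $\fa^\varepsilon$ or $\fb^\varepsilon$, and we repeat
this step. No subdivision has to be constructed, and no finite cover is taken.
Beyond the definition of multiplier ideals, the whole proof quotes only local
vanishing, the K\"unneth formula, and the computation of $\sExt$ for a regular
embedding.

Several of the ideas come from earlier work. Using the K\"unneth formula and
restricting to the diagonal goes back to \cite{DEL}, and the closest predecessor
of our proof of (1) is \cite{Ei}. The determinant in Proposition \ref{extension}
arises as in the transformation law for Grothendieck residues \cite[III.9]{Ha},
and that proposition is an algebraic analogue of the
Ohsawa--Takegoshi--Manivel extension theorem \cite{Ma}. In (2), pushing forward
an exact complex by local vanishing is the method of \cite{Mu}, \cite{JM} and of
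the usual proof of Skoda's theorem \cite[Section 9.6]{La}. Combining a
Skoda-type statement with a perturbation is the mechanism of \cite{BMP}; what we
add is a direct proof of the fractional step, Proposition \ref{split}. An
analytic relative of that step, on domains in $\mathbb{C}^n$, is
\cite[Theorem 1.3]{Tk}.

\section{Preliminaries on multiplier ideals and Koszul complexes}

In this section, we fix notation and state the three standard results that we
use. Throughout, $k$ is a field of characteristic zero, not necessarily
algebraically closed. A variety is an integral separated scheme of finite type
over $k$, and $X$ is a normal variety of dimension $n$ whose canonical divisor
is $\mathbb{Q}$-Cartier. Theorem \ref{main} is local on $X$, so \emph{we assume
from now on that $X=\Spec R$ is affine}.

For an integral divisor $D$ on a smooth variety $Y$, we write
$$H^0(Y,D)=\{g\in k(Y)^\times : \dv_Y(g)+D\ge0\}\cup\{0\}.$$
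The product of two such spaces is the $k$-span of the products of their elements
in $k(Y)$. A sheaf is \emph{acyclic} if its cohomology vanishes in all positive
degrees, and $D$ is acyclic if $\cO_Y(D)$ is.

\begin{defn}\label{multdef}
Let $\fa_1,\dots,\fa_l\subseteq R$ be nonzero ideals. A \emph{log resolution} of
them is a projective birational morphism $\pi\colon Y\to X$ from a smooth variety
such that each $\fa_i\cO_Y=\cO_Y(-F_i)$ is invertible, and the exceptional locus
together with the supports of the $F_i$ is a simple normal crossing divisor. Put
$K_{Y/X}=K_Y-\pi^*K_X$, where $K_X$ and $K_Y$ are the divisors of one and the same
nonzero rational $n$-form. This $\mathbb{Q}$-divisor does not depend on the form.
For real numbers $t_i\ge0$, the \emph{multiplier ideal} is
$$\J(\fa_1^{t_1}\cdots\fa_l^{t_l})
=H^0\bigl(Y,\lceil K_{Y/X}-t_1F_1-\dots-t_lF_l\rceil\bigr).$$
It is an ideal of $R$, independent of $\pi$.
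\end{defn}

\begin{rem}\label{perturb}
For a real number $y$ one has $\lceil y-\varepsilon\rceil=\lceil y\rceil$ for all
small $\varepsilon\ge0$. Hence the rounded divisor in Definition \ref{multdef}
does not change when the $t_i$ are slightly increased.
\end{rem}

\begin{thm}[{Local vanishing, \cite[Theorem 9.4.17]{La}}]\label{vanishing}
In the setting of Definition \ref{multdef}, the divisor
$\lceil K_{Y/X}-t_1F_1-\dots-t_lF_l\rceil$ is acyclic.
\end{thm}

For rational $t_i$ and algebraically closed $k$, this is the relative
Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} for the $\pi$-nef and
$\pi$-big divisor $-\pi^*K_X-\sum t_iF_i$. Remark \ref{perturb} and flat base
change to $\overline{k}$ give the general case.

\begin{thm}[{K\"unneth formula, \cite[Tag 0BEC]{St}}]\label{kunneth}
Let $L$ and $M$ be line bundles on a variety $Y$, and let
$p_1,p_2\colon Y\times_kY\to Y$ be the projections. Then
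$$H^q(Y\times_kY,\,p_1^*L\otimes p_2^*M)
=\bigoplus_{i+j=q}H^i(Y,L)\otimes_kH^j(Y,M).$$
\end{thm}

Given regular functions $z=(z_1,\dots,z_n)$ on a scheme $W$, we denote their
Koszul complex by $\Kos(z)$. Its terms are $\Kos_j(z)=\bigwedge^j\cO_W^{\oplus n}$,
and its differential is determined by $e_i\mapsto z_i$, where $e_1,\dots,e_n$ is
the standard basis. We identify $\Kos_n(z)$ with $\cO_W$ by means of
$e_1\wedge\dots\wedge e_n$.

\begin{thm}[{Fundamental local isomorphism, \cite[Proposition III.7.2]{Ha}}]
\label{fli}
Let $N$ be a line bundle on a Noetherian scheme $W$. Let $Z\subseteq W$ be a
closed subscheme whose ideal sheaf $I$ is generated, near each point of $Z$, by a
regular sequence $z=(z_1,\dots,z_n)$. Then $\sExt^i_W(\cO_Z,N)=0$ for $i\ne n$,
and
$$\sExt^n_W(\cO_Z,N)\cong
\sHom_Z\bigl({\textstyle\bigwedge^n}(I/I^2),\,N|_Z\bigr).$$
When the left side is computed locally from the resolution $\Kos(z)$ of $\cO_Z$,
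the class of a section $\varphi$ of $\sHom(\Kos_n(z),N)=N$ corresponds to the
homomorphism $z_1\wedge\dots\wedge z_n\mapsto\varphi|_Z$.
\end{thm}

\section{Subadditivity formula via the Koszul complex}

In this section, we prove Theorem \ref{main} (1). We begin with a criterion for
extending sections, and then apply it to the diagonal.

\begin{prop}\label{extension}
Let $W$, $Z$, $I$ and $N$ be as in Theorem \ref{fli}, and assume that $N$ is
acyclic. Let $\delta_1,\dots,\delta_n$ be arbitrary global sections of $I$. Then
for every homomorphism $\sigma\colon\bigwedge^n(I/I^2)\to N|_Z$, the section
$\sigma(\delta_1\wedge\dots\wedge\delta_n)$ of $N|_Z$ extends to a global section
of $N$.
\end{prop}

\begin{proof}
Put $\cE=\sHom_Z(\bigwedge^n(I/I^2),N|_Z)$, and consider the complex
$$C=\sHom(\Kos(\delta),N)
=\bigl[\,N\to N^{\oplus n}\to\dots\to N^{\oplus n}\to N\,\bigr]$$
in degrees $0,\dots,n$. We define two morphisms
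$$\cE[-n]\xrightarrow{\ u\ }C\xrightarrow{\ v\ }N|_Z[-n]$$
in the derived category of $\cO_W$-modules. Since the $\delta_i$ vanish on $Z$,
the quotient map $\cO_W\to\cO_Z$ is a map of complexes $\Kos(\delta)\to\cO_Z$.
Applying $R\sHom(-,N)$ to it and using Theorem \ref{fli}, we get $u$. The last
differential of $C$ has entries $\pm\delta_i$, so the restriction
$C^n=N\to N|_Z$ is also a map of complexes. This is $v$.

\begin{cl}
The composite $v\circ u$ is evaluation at $\delta_1\wedge\dots\wedge\delta_n$.
\end{cl}

Its source and target are sheaves supported on $Z$ and placed in the same
degree. So it is a homomorphism of sheaves, and we may compute it near a point
of $Z$. There $I$ is generated by a regular sequence $z_1,\dots,z_n$, and
$\delta_i=\sum_ja_{ij}z_j$ for some functions $a_{ij}$. The exterior powers of
$e_i\mapsto\sum_ja_{ij}e_j$ form a map of complexes $\Kos(\delta)\to\Kos(z)$. It
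is compatible with the maps to $\cO_Z$, and in degree $n$ it is multiplication by
$\det(a_{ij})$. By the last sentence of Theorem \ref{fli}, $v\circ u$ therefore
sends a local section $\tau$ of $\cE$ to
$$\det(a_{ij})\,\tau(z_1\wedge\dots\wedge z_n)
=\tau(\delta_1\wedge\dots\wedge\delta_n).$$
This proves the claim.

Now take hypercohomology in degree $n$. By the claim,
$\sigma(\delta_1\wedge\dots\wedge\delta_n)$ lies in the image of
$$v\colon\mathbb{H}^n(W,C)\to H^0(Z,N|_Z).$$
Every term of $C$ is acyclic, so the complex of global sections of $C$ computes
$\mathbb{H}^n(W,C)$. Thus each class is represented by a global section of
$C^n=N$, and $v$ sends the class to the restriction of that section to $Z$.
\end{proof}

\begin{prop}\label{product}
Let $Y$ be a smooth variety of dimension $n$, and let $x_1,\dots,x_n$ be regular
functions on $Y$ such that $\eta=dx_1\wedge\dots\wedge dx_n$ is nonzero. Put
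$K_Y=\dv_Y(\eta)$. If $A$ and $B$ are acyclic divisors on $Y$, then
$$H^0(Y,A+B-K_Y)\subseteq H^0(Y,A)\cdot H^0(Y,B).$$
\end{prop}

\begin{proof}
Let $Z\cong Y$ be the diagonal of $W=Y\times_kY$. Since $Y$ is smooth, the ideal
$I$ of $Z$ is as in Theorem \ref{fli}. The functions
$\delta_i=p_1^*x_i-p_2^*x_i$ are global sections of $I$, and the isomorphism
$I/I^2\cong\Omega_Y$ takes $\delta_i$ to $dx_i$. By Theorem \ref{kunneth}, the
line bundle $N=p_1^*\cO_Y(A)\otimes p_2^*\cO_Y(B)$ is acyclic, and restriction of
its global sections to $Z$ is the multiplication map
$$H^0(Y,A)\otimes_kH^0(Y,B)\to H^0(Y,A+B).$$

Let $g\in H^0(Y,A+B-K_Y)$. As $\Omega_Y^n=\cO_Y(K_Y)\cdot\eta$, the rule
$h\eta\mapsto hg$ defines a homomorphism $\sigma\colon\Omega^n_Y\to\cO_Y(A+B)$.
By Proposition \ref{extension}, $g=\sigma(\eta)$ lies in the image of the
multiplication map.
\end{proof}

Next we relate such forms $\eta$ to the Jacobian ideal. Write
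$R=k[x_1,\dots,x_{n+r}]/\mathfrak{p}$. By definition, $\Jac(X/k)$ is generated by
the images in $R$ of the $r\times r$ minors of the Jacobian matrix of a system of
generators of $\mathfrak{p}$.

\begin{lem}\label{jacobian}
Let $c\in R$ be such a minor, and suppose that $c\ne0$. After renumbering the
variables, the form $\eta=dx_1\wedge\dots\wedge dx_n$ is nonzero on $X$ and
$\dv_X(c)\ge\dv_X(\eta)$.
\end{lem}

\begin{proof}
Number the variables so that
$c=\det(\partial h_i/\partial x_{n+j})_{1\le i,j\le r}$ with
$h_1,\dots,h_r\in\mathfrak{p}$. On the smooth locus $U$ of $X$, the conormal
sequence is a short exact sequence of vector bundles. Its determinant is an
isomorphism of line bundles
$$\Omega^n_U\otimes{\textstyle\bigwedge^r}(\mathfrak{p}/\mathfrak{p}^2)|_U
\cong\cO_U\cdot dx_1\wedge\dots\wedge dx_{n+r},$$
which takes $\eta\otimes(h_1\wedge\dots\wedge h_r)$ to
$$dx_1\wedge\dots\wedge dx_n\wedge dh_1\wedge\dots\wedge dh_r
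=c\,dx_1\wedge\dots\wedge dx_{n+r}.$$
Hence $\eta\ne0$, and on $U$ the divisor $\dv(c)-\dv(\eta)$ is the divisor of the
regular section $h_1\wedge\dots\wedge h_r$, so it is effective. Since $X$ is
normal, every prime divisor of $X$ meets $U$.
\end{proof}

The subadditivity formula now follows. We allow zero exponents, because they
occur in the summation formula.

\begin{thm}\label{subadditivity}
For all nonzero ideals $\fa,\fb\subseteq R$ and all real numbers $s,t\ge0$,
$$\Jac(X/k)\,\J(\fa^t\fb^s)\subseteq\J(\fa^t)\J(\fb^s).$$
\end{thm}

\begin{proof}
Take a log resolution $\pi\colon Y\to X$ with $\fa\cO_Y=\cO_Y(-F)$ and
$\fb\cO_Y=\cO_Y(-G)$. By Theorem \ref{vanishing}, the divisors
$$A=\lceil K_{Y/X}-tF\rceil,\qquad B=\lceil K_{Y/X}-sG\rceil$$
are acyclic. Let $c$ and $\eta$ be as in Lemma \ref{jacobian}, and take
$K_X=\dv_X(\eta)$ and $K_Y=\dv_Y(\eta)$. The $\mathbb{Q}$-Cartier divisor
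$\dv_X(c)-K_X$ is effective, hence so is its pullback to $Y$. In other words,
\begin{equation}\label{ineq}
\dv_Y(c)-K_Y\ge-K_{Y/X}.
\end{equation}
For a nonzero element $g\in\J(\fa^t\fb^s)$, this gives
$$\dv_Y(cg)+A+B-K_Y\ \ge\ \dv_Y(g)+K_{Y/X}-tF-sG .$$
The left side is integral and the round-up of the right side is effective, so
the left side is effective. By Proposition \ref{product},
$$cg\in H^0(Y,A)\cdot H^0(Y,B)=\J(\fa^t)\J(\fb^s).$$
The elements $c$ generate $\Jac(X/k)$, and the theorem follows.
\end{proof}

\begin{rem}
(1) The same proof works for log pairs. Suppose that $X$ is only normal, that
$\Delta$ is an effective $\mathbb{Q}$-divisor, and that $m(K_X+\Delta)$ is Cartier
for an integer $m\ge1$. Put $\fd=\cO_X(-m\Delta)$, choose $\pi$ to resolve $\Delta$
and $\fd$ as well, and write $\fd\cO_Y=\cO_Y(-M)$. Every nonzero $h\in\fd$
satisfies $\dv_X(c^mh)\ge m(K_X+\Delta)$, so
$\dv_Y(c)+\frac1mM\ge\pi^*(K_X+\Delta)$. Using this in place of \eqref{ineq}, and
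$K_Y-\pi^*(K_X+\Delta)$ in place of $K_{Y/X}$, we obtain the formula of \cite{Ta2}:
$$\Jac(X/k)\,\J\bigl((X,\Delta);\fa^t\fb^s\fd^{1/m}\bigr)
\subseteq\J((X,\Delta);\fa^t)\,\J((X,\Delta);\fb^s).$$

(2) Eisenstein's longer argument goes beyond Theorem \ref{main}: it allows
$\Jac(X/k)$ to be replaced by its integral closure (see \cite{Ei} and
\cite[Section 3]{Ta2}). We do not reprove that refinement. Nor do we treat the
results of \cite{Ta1} on rings of positive characteristic.
\end{rem}

\section{Summation formula via a fractional Skoda sequence}

In this section, $\fa,\fb\subseteq R$ are nonzero ideals and $\fc=\fa+\fb$. We fix
a log resolution $\pi\colon Y\to X$ of these three ideals and write
$$\fa\cO_Y=\cO_Y(-F),\qquad\fb\cO_Y=\cO_Y(-G),\qquad\fc\cO_Y=\cO_Y(-H).$$
Put $F'=F-H$ and $G'=G-H$. Then $\cO_Y(-F')+\cO_Y(-G')=\cO_Y$, so $F'$ and $G'$ are
effective divisors with disjoint supports.

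\begin{prop}\label{split}
For all real numbers $\alpha,\beta\ge0$ and $\gamma\ge\varepsilon>0$,
$$\J(\fa^\alpha\fb^\beta\fc^{\gamma+\varepsilon})
=\J(\fa^{\alpha+\varepsilon}\fb^\beta\fc^\gamma)
+\J(\fa^\alpha\fb^{\beta+\varepsilon}\fc^\gamma).$$
\end{prop}

\begin{proof}
Let $D=K_{Y/X}-\alpha F-\beta G-(\gamma+\varepsilon)H$, and define $P$ and $Q$ by
$$\lceil D-\varepsilon F'\rceil=\lceil D\rceil-P,\qquad
\lceil D-\varepsilon G'\rceil=\lceil D\rceil-Q .$$
The three ideals in the statement are, in order, the spaces of global sections
of $\lceil D\rceil$, $\lceil D\rceil-P$ and $\lceil D\rceil-Q$. The divisors $P$
and $Q$ are effective and are supported on $F'$ and $G'$ respectively. They are
therefore disjoint, and the sequence
$$0\to\cO_Y(-P-Q)\to\cO_Y(-P)\oplus\cO_Y(-Q)\to\cO_Y\to0$$
is exact. Twisting it by $\lceil D\rceil$ and taking global sections, we see that
it suffices to prove that $\lceil D\rceil-P-Q$ is acyclic. Since $F'$ and $G'$ have
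no common component,
\begin{align*}
\lceil D\rceil-P-Q&=\lceil D-\varepsilon F'-\varepsilon G'\rceil\\
&=\lceil K_{Y/X}-(\alpha+\varepsilon)F-(\beta+\varepsilon)G
-(\gamma-\varepsilon)H\rceil .
\end{align*}
This divisor is acyclic by Theorem \ref{vanishing}, because
$\gamma-\varepsilon\ge0$.
\end{proof}

Iterating Proposition \ref{split} gives the summation formula, and shows that
equally spaced exponents are enough.

\begin{thm}\label{summation}
Let $t>0$ be a real number, and let $m$ be a positive integer such that
$\J(\fc^{t+t/m})=\J(\fc^t)$. \textup{(}By Remark \ref{perturb}, every large $m$
has this property.\textup{)} Then
$$\J((\fa+\fb)^t)=\sum_{i=0}^m\J(\fa^{it/m}\fb^{(m-i)t/m})
=\sum_{\lambda+\mu=t}\J(\fa^\lambda\fb^\mu).$$
Moreover,
$$\Jac(X/k)\,\J((\fa+\fb)^t)\subseteq
\sum_{\lambda+\mu=t}\J(\fa^\lambda)\J(\fb^\mu).$$
\end{thm}

\begin{proof}
Put $\varepsilon=t/m$, so that $\J(\fc^t)=\J(\fc^{(m+1)\varepsilon})$. Apply
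Proposition \ref{split} to this ideal with $\gamma=m\varepsilon$, then to each
resulting summand with $\gamma=(m-1)\varepsilon$, and so on down to
$\gamma=\varepsilon$. After these $m$ steps we have
\begin{align*}
\J(\fc^t)&=\sum_{i=0}^m\J(\fa^{i\varepsilon}\fb^{(m-i)\varepsilon}\fc^{\varepsilon})\\
&\subseteq\sum_{i=0}^m\J(\fa^{i\varepsilon}\fb^{(m-i)\varepsilon})
\subseteq\sum_{\lambda+\mu=t}\J(\fa^\lambda\fb^\mu)\subseteq\J(\fc^t).
\end{align*}
The first inclusion holds because $H\ge0$, and the last because
$\lambda F+\mu G\ge tH$. Hence all three inclusions are equalities. The final
assertion follows by applying Theorem \ref{subadditivity} to each
$\J(\fa^\lambda\fb^\mu)$.
\end{proof}

Theorems \ref{subadditivity} and \ref{summation} together prove Theorem
\ref{main}.

\begin{eg}
Proposition \ref{split} fails for $\gamma=0$. Take $R=k[x,y]$, $\fa=(x)$ and
$\fb=(y)$. Then $\J(\fc)=R$, whereas $\J(\fa)+\J(\fb)=(x,y)$. This is why the
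proof of Theorem \ref{summation} first raises the exponent from $t$ to
$t+\varepsilon$, and discards the remaining factor $\fc^\varepsilon$ at the end.
\end{eg}

\end{document}
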